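\documentclass{article}
\usepackage{amsmath,amssymb,amsfonts}

\def\rank{\mathrm{rank}}
\def\PP{\mathcal P}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}
\newtheorem{definition}{Definition}

\title{Cayley-Type Conditions and Periodic Caustics for Billiards in
Arbitrary Confocal Domains in $\mathbb{R}^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
An explicit necessary and sufficient Cayley-type condition is derived
for closed billiard trajectories in an arbitrary domain bounded by $k$
confocal quadrics in $\mathbb R^d$. The number of sets of caustics with
given winding data is bounded in terms of $d$ and $k$ only. For domains
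which are boxes in elliptic coordinates, periodic trajectories are shown
to be dense, and the boxes in which the winding numbers and the types of
caustics determine the caustics are classified. For the geodesic flow on
an ellipsoid of any dimension, the frequency map is shown to be injective
and everywhere nondegenerate on each type of caustics.
\end{abstract}

\section{Introduction}

This paper is about closed trajectories of a particle which moves freely
in a bounded region of $\mathbb R^d$, $d\ge2$, and is reflected
elastically at a boundary made of pieces of confocal quadrics. We start
by fixing the terminology.

Consider the confocal family
\begin{equation}\label{family}
Q_\lambda:\ \frac{x_1^2}{a_1-\lambda}+\dots+\frac{x_d^2}{a_d-\lambda}=1,
\qquad 0<a_1<\dots<a_d,
\end{equation}
and its elliptic coordinates $\lambda_s\in[a_{s-1},a_s]$, $1\le s\le d$,
where $a_0=-\infty$. A {\it confocal domain} is a bounded connected open
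set $\Omega$, equal to the interior of its closure, whose boundary lies
in a union of nondegenerate quadrics $Q_{\beta_1},\dots,Q_{\beta_k}$.
These quadrics, and also their parameters, are called {\it walls}. A {\it
box} is a component of the region given by conditions
$$
\lambda_s\in B_s=[\beta_s',\beta_s'']\subset[a_{s-1},a_s],\qquad 1\le s\le d.
$$
Here $\beta_s'$ is a {\it lower wall} if $\beta_s'>a_{s-1}$, and
$\beta_s''$ is an {\it upper wall} if $\beta_s''<a_s$. A general confocal
domain is not a box, since it may have reflex edges. As in \cite{DR04}, a
reflection is {\it from inside} or {\it from outside} according as the
corresponding coordinate $\lambda_s$ has a minimum or a maximum there.

By the Chasles theorem, the lines containing the segments of a trajectory
touch $d-1$ fixed quadrics $Q_{\alpha_1},\dots,Q_{\alpha_{d-1}}$, its
{\it caustics}. We always assume that $\alpha_1<\dots<\alpha_{d-1}$ and
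that these numbers differ from $a_1,\dots,a_d$. Trajectories which hit an
edge of the boundary are disregarded.

For one ellipse, the caustics of closed trajectories were found by Cayley
\cite{Cayley}. For one ellipsoid in $\mathbb R^d$, a rank condition was
obtained by Dragovi\'c and Radnovi\'c \cite{DR98} and put in polynomial
form by Ram\'irez-Ros \cite{RR}. The frequency map of this billiard was
studied in \cite{CRR,PT}. Dragovi\'c and Radnovi\'c \cite{DR19} then
proved, using extremal polynomials and potential theory, that the winding
numbers and the types of caustics determine the caustics.

Less is known for several quadrics. The main theorem of \cite{DR04} (see
also \cite{DR06}) treats boxes, and expresses periodicity by a relation
on a hyperelliptic Jacobian. For planar domains with reflex angles, a
local Poncelet theorem and a necessary condition for periodicity were
given in \cite{DR14}. Planar rotation functions are studied in \cite{BF}.
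For boxes on an ellipsoid, Abenda and Grinevich \cite{AG} described
periodicity by means of a generalized quasimomentum and constructed
deformations which preserve it.

Our main goal is an explicit necessary and sufficient Cayley-type
condition for every confocal domain, with $d$ and $k$ arbitrary (theorem
\ref{cayley}), together with a description of its solutions. For given
winding data, the number of solutions is bounded in terms of $d$ and $k$
(theorem \ref{finite}). There is at most one of each type if all
reflections are from inside (theorem \ref{unique}). In every box,
periodic trajectories are dense, and the number of their sets of caustics
with period at most $N$ has order $N^d$ (theorem \ref{dense}). The
uniqueness theorem of \cite{DR19} is false for general boxes, and we find
its exact range: it holds for the boxes without upper walls, for one
exceptional family in the plane, and for no others (theorem
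\ref{class}). Billiards and geodesics on an ellipsoid are treated in
theorem \ref{onquadric}.

\section{Planar case: $d=2$}

Two phenomena which shape the general statements are already visible in
the plane. Consider a box and a caustic $Q_\alpha$, and put
$$
A(x)=(a_1-x)(a_2-x),\quad \PP(x)=A(x)(\alpha-x),\quad
L_s(\alpha)=\int_{B_s\cap\{\PP>0\}}\frac{dx}{\sqrt{\PP(x)}}.
$$
The coordinates $\lambda_1,\lambda_2$ complete $n_1,n_2$ oscillations
simultaneously if and only if $n_1L_1=n_2L_2$; see corollary \ref{sep}
below. This equality of real integrals underlies theorem 1 of
\cite{DR04}. The relation on the Jacobian stated there retains it only
modulo periods. It is therefore necessary, but not sufficient.

\begin{example}\label{ex}
The integrals of $dx/\sqrt{\PP}$ over the two components of $\{\PP>0\}$
have the same value $\omega$, and $2\omega$ is a period. Choose $B_1,B_2$
inside these components so that $L_1=\theta\omega$ and
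$L_2=(\theta+\frac12)\omega$, with $\theta\in(0,\frac12)$ irrational.
Then $4L_1-4L_2$ is a period. However, $L_1/L_2$ is irrational, so no
trajectory with the caustic $Q_\alpha$ is closed.
\end{example}

The second phenomenon concerns the region around a focus cut off from an
ellipse by one branch of a confocal hyperbola. We call this box {\it
exceptional} if the eccentricities of the two conics are reciprocal, that
is,
\begin{equation}\label{exc}
B_1=[\beta',a_1],\quad B_2=[a_1,\beta''],\quad
(a_2-\beta')(a_2-\beta'')=(a_2-a_1)^2.
\end{equation}

\begin{proposition}\label{planar}
In an exceptional box, $L_1/L_2$ is strictly increasing in $\alpha$ on
each of the intervals $(\beta',a_1)$ and $(a_1,\beta'')$.
\end{proposition}

\noindent{\it Proof.} Let
$\mathcal L=\partial_\alpha A(\alpha)\partial_\alpha+\frac14$.
Differentiation gives
$$
\mathcal L\frac1{\sqrt{\PP(x)}}
=\frac12\,\partial_x\frac{\sqrt{\PP(x)}}{(\alpha-x)^2}.
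$$
Write $L_s$ as half of the integral over a path which goes from the wall
around the branch point and back. We obtain
$$
\mathcal LL_1=-\frac{\sqrt{\PP(\beta')}}{2(\alpha-\beta')^2}<0,\qquad
\mathcal LL_2=\frac{\sqrt{\PP(\beta'')}}{2(\alpha-\beta'')^2}>0.
$$
Hence $Z=A(\alpha)(L_1'L_2-L_1L_2')$ satisfies
$Z'=L_2\mathcal LL_1-L_1\mathcal LL_2<0$ on both intervals.

The difference $D=L_1-L_2$ is the real part of
$\int_{\beta'}^{\beta''}dz/\sqrt{\PP(z)}$, taken over a path in the upper
half-plane. Thus it is analytic at $\alpha=a_1$. With
$c=\sqrt{a_2-a_1}$, $\rho'=\sqrt{a_2-\beta'}$,
$\rho''=\sqrt{a_2-\beta''}$,
\begin{equation}\label{pv}
D(a_1)=\mathrm{p.v.}\!\int_{\beta'}^{\beta''}\frac{dx}{(a_1-x)\sqrt{a_2-x}}
=\frac1c\log\frac{(\rho'-c)(c+\rho'')}{(\rho'+c)(c-\rho'')}.
\end{equation}
This vanishes exactly when $\rho'\rho''=c^2$, which is (\ref{exc}). As
$\alpha\to a_1$, the function $L_2$ grows logarithmically, so
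$(AL_2')'=\mathcal LL_2-L_2/4$ is integrable and $AL_2'$ is bounded.
Therefore $Z=A(D'L_2-DL_2')\to0$. It follows that $Z$ has the sign of
$A(\alpha)$ on both intervals, so $(L_1/L_2)'>0$. \hfill$\Box$

\section{Periodic billiard trajectories in a confocal domain in
$\mathbb R^d$}

Put
$$
A(x)=\prod_{i=1}^d(a_i-x),\qquad R(x)=\prod_{i=1}^{d-1}(\alpha_i-x),
\qquad \PP=AR,
$$
and let $b_1<\dots<b_{2d-1}$ be the zeros of $\PP$. It is known
\cite{Audin} that $\{b_{2s-1},b_{2s}\}=\{a_s,\alpha_s\}$ for $s<d$. Any
$\alpha=(\alpha_1,\dots,\alpha_{d-1})$ with this property will be called
{\it admissible}. Its {\it type} is the sequence of signs of
$\alpha_i-a_i$, which is equivalent to the list of geometric types of the
caustics.

The polynomial $\PP$ is positive on the {\it bands}
$I_s=(b_{2s-2},b_{2s-1})\subset(a_{s-1},a_s)$, where $b_0=-\infty$. The
{\it gaps} are $E_s=[b_{2s-1},b_{2s}]$ for $s<d$, and $E_d=[a_d,\infty)$.
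Let $y$ be the branch of $\sqrt\PP$ in the upper half-plane $\mathbb H$
which is positive on $I_1$. Its boundary values are
$$
y=(-1)^{s-1}\sqrt\PP\ \text{ on } I_s,\qquad
y=(-1)^si\sqrt{|\PP|}\ \text{ on } E_s.
$$
In particular, $R/y>0$ on all bands.

Along a trajectory, $\lambda_s$ stays in $\bar I_s$. At unit speed,
Jacobi's equations \cite{Jacobi} read
$|\dot\lambda_s|=2y(\lambda_s)/\Pi_s$, where
$\Pi_s=\prod_{r\ne s}(\lambda_r-\lambda_s)$. They imply
\begin{equation}\label{jacobi}
\sum_{s=1}^d\frac{g(\lambda_s)\,|d\lambda_s|}{y(\lambda_s)}=0
\qquad\text{for all polynomials $g$ with } \deg g\le d-2.
\end{equation}
The coordinate $\lambda_s$ is strictly monotone between its {\it turning
points}, which occur at reflections and at the ends of $I_s$.

\begin{lemma}\label{signs}
For $1\le s\le d$, let $\mu_s$ be a finite measure of constant sign with
compact support in $\bar I_s$. Suppose that $\sum_s\int g\,d\mu_s=0$
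whenever $\deg g\le d-2$. Then either all $\mu_s$ vanish, or none of them
does and their signs alternate.
\end{lemma}

\noindent{\it Proof.} Otherwise, the signs of the nonzero measures change
at most $d-2$ times. A polynomial with one zero in a suitable gap for
each change then gives a nonzero sum. \hfill$\Box$

\medskip

Let $m$ be a real step function with compact support, vanishing on the
gaps. For a zero $b$ of $\PP$, let $m_b$ be the limit of $m$ at $b$ from
the adjacent band. Define
$$
\ell(g)=\int\frac{m(x)g(x)\,dx}{y(x)},\qquad
F(z)=y(z)\,\ell\Bigl(\frac1{x-z}\Bigr),\quad z\in\mathbb H.
$$
We extend $\ell$ to functions with poles at or near $b$ in the usual way.
For a nearby point $c$ of the band, $\int_c^b$ is replaced by half of the
integral over the circle with centre $b$ starting at $c$, with $y$
continued analytically along it. This does not change $\ell(g)$ when $g$
is holomorphic in the disc. The basic condition on $m$ will be
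\begin{equation}\label{mom}
\ell(g)=0\qquad\text{for all polynomials $g$ with }\deg g\le d-2.
\end{equation}
Under this condition, $F$ is a quasimomentum of the kind used in
\cite{MO} and, for billiards on an ellipsoid, in \cite{AG}.

\begin{lemma}\label{F}
The function $F$ has the following properties.
\begin{itemize}
\item[{\rm(a)}] Away from the zeros of $\PP$ and the jumps of $m$, it
extends analytically to the real axis, with $\im F=\pi m$ on the bands
and $\re F=0$ on the gaps.
\item[{\rm(b)}] If $m$ has the jump $\nu$ at a point $\beta$ of a band,
then $F+\nu\log(\beta-z)$ is holomorphic at $\beta$.
\item[{\rm(c)}] Near a zero $b$ of $\PP$ we have $F=i\pi m_b+yK$, where
$K$ is holomorphic, real on the real axis, and $K(b)=\ell(1/(x-b))$.
\item[{\rm(d)}] If {\rm(\ref{mom})} holds, then $F=O(|z|^{-1/2})$ at
infinity.
\end{itemize}
\end{lemma}

\noindent{\it Proof.} Statements (a) and (b) are the standard boundary
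properties of a Cauchy integral with piecewise analytic density. In (c),
let $K(z)$ be the integral of $m/((x-z)y)$ over the modified contour,
with $z$ inside the circle. It differs from the integral over the real
axis by the residue term $i\pi m_b/y(z)$, and it is real on the axis by
(a). Finally, (\ref{mom}) gives $\ell(1/(x-z))=O(|z|^{-d})$, while
$y=O(|z|^{d-1/2})$. \hfill$\Box$

\begin{definition}
An arc of a trajectory is {\rm balanced} if each $\lambda_s$ has on it as
many minima as maxima. Its {\rm multiplicity} $m(x)$ is the number of
minima with value less than $x$, minus the number of maxima with value
less than $x$, counted over the turning points of all coordinates.
\end{definition}

The multiplicity of a balanced arc vanishes on the gaps. Its jump at a
wall $\beta_j$ inside a band is
$$
\nu_j=\#\{\text{reflections at $Q_{\beta_j}$ from inside}\}
-\#\{\text{reflections at $Q_{\beta_j}$ from outside}\},
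$$
and for the other walls $\nu_j=0$. Moreover, $m_{a_i}$ is the number of
crossings of the hyperplane $x_i=0$, and $m_{\alpha_i}$ is the number of
points of contact with $Q_{\alpha_i}$. Set
$$
M=\sum_{j=1}^k|\nu_j|,\qquad W(x)=\prod_{j=1}^k(x-\beta_j)^{|\nu_j|},\qquad
c_l=\sum_{\nu_j\ne0}\sgn\nu_j\,\Res_{x=\beta_j}\frac{x^l\,y(x)}{W(x)^2}.
$$
We denote by $\Ind_E$ the Cauchy index of a real function on an interval
$E$: the number of its jumps from $-\infty$ to $+\infty$, minus the
number of its jumps from $+\infty$ to $-\infty$. For a rational function
it is computed by Sturm's algorithm.

\begin{theorem}\label{cayley}
In an arbitrary confocal domain, consider an arc of a billiard trajectory
whose endpoints are not turning points and lie on a common quadric of the
family {\rm(\ref{family})}. The arc is closed, with equal initial and
final velocities, if and only if it is balanced, crosses each coordinate
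hyperplane an even number of times, and satisfies the following two
conditions.
\begin{itemize}
\item[{\rm(i)}] $M\ge d$ and
$$
\rank\left(\begin{array}{cccc}
c_0&c_1&\dots&c_{M-d}\\
c_1&c_2&\dots&c_{M-d+1}\\
\dots\\
c_{M-2}&c_{M-1}&\dots&c_{2M-d-2}
\end{array}\right)<M-d+1.
$$
\item[{\rm(ii)}] Let $(q_0,\dots,q_{M-d})$ be a nonzero real vector in
the kernel of this matrix, let $q=\sum q_ix^i$, and let $p$ be the
polynomial of degree less than $2M$ such that
\begin{equation}\label{interp}
p-\sgn\nu_j\cdot qy=O\bigl((x-\beta_j)^{2|\nu_j|}\bigr)
\qquad\text{whenever }\nu_j\ne0.
\end{equation}
Then
$$
\Ind_{E_s}\frac qp=(-1)^{s-1}\bigl(m_{b_{2s}}-m_{b_{2s-1}}\bigr),
\qquad 1\le s\le d-1.
$$
\end{itemize}
Under condition {\rm(i)}, the pair $(p,q)$ is unique up to a factor, and
can be normalized so that $p^2-\PP q^2=W^2$.
\end{theorem}

\noindent{\it Proof.} A closed arc is balanced and crosses each
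hyperplane an even number of times. We assume these two properties, and
show first that closure is equivalent to (\ref{mom}).

Let the arc be parametrized by $[0,T]$. Since it is balanced,
$\dot\lambda_s$ has the same sign $\sigma_s$ at both ends. Integration of
(\ref{jacobi}) gives
$$
2\ell(g)+\sum_{s=1}^d\sigma_s\int_{\lambda_s(0)}^{\lambda_s(T)}
\frac{g\,dx}{y}=0,\qquad\deg g\le d-2.
$$
So closure implies (\ref{mom}). Conversely, assume (\ref{mom}). One of
the $d$ integrals is over a single point, because the endpoints lie on a
common quadric. By lemma \ref{signs}, $\lambda_s(T)=\lambda_s(0)$ for all
$s$. The endpoints lie in the same orthant, so they coincide, and the
velocities agree by Jacobi's equations. In this case $2m(x)$ counts the
passages through the value $x$, so $m\ge0$ and $m\not\equiv0$.

It remains to prove that, for an integer-valued $m\not\equiv0$, condition
(\ref{mom}) is equivalent to (i) and (ii). For any $q$ of degree at most
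$M-d$, and $p$ defined by (\ref{interp}),
$$
\sum_ic_{l+i}\,q_i=\sum_j\Res_{\beta_j}\frac{x^lp}{W^2}
=-\Res_\infty\frac{x^lp}{W^2}.
$$
These numbers vanish for $0\le l\le M-2$ exactly when $\deg p\le M$. Thus
(i) says that (\ref{interp}) has a solution with $q\ne0$,
$\deg q\le M-d$ and $\deg p\le M$.

Take such a solution. The polynomial $p^2-\PP q^2$ is nonzero, divisible
by $W^2$, and of degree at most $2M$, while $\deg\PP q^2<2M$. Hence
$\deg p=M$, and if $p$ is taken monic, then $p^2-\PP q^2=W^2$. The
function $f=(p+qy)/W$ has order $-\nu_j$ at $\beta_j$, and no other zeros
or poles in $\bar{\mathbb H}$. It is real on the bands, $|f|=1$ on the
gaps, and $f=1+O(|z|^{-1/2})$ at infinity. Its divisor on the curve
$y^2=\PP$ is determined by the $\nu_j$, which proves the uniqueness of
$(p,q)$.

Let $\log f$ be the branch in $\mathbb H$ vanishing at infinity. On the
bands, $\im\log f=\pi\tilde m$, where $\tilde m$ is a step function which
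vanishes near $-\infty$ and has the jumps $\nu_j$ at $\beta_j$. On $E_s$
we have $\tan\arg f=(-1)^s\sqrt{|\PP|}\,q/p$, and this vanishes at both
ends. Counting the passages of $\arg f$ through odd multiples of $\pi/2$,
we get
$$
\tilde m_{b_{2s}}-\tilde m_{b_{2s-1}}=(-1)^{s-1}\Ind_{E_s}\frac qp.
$$
Therefore (ii) is equivalent to $\tilde m=m$. For $\deg g\le d-2$, the
function $g\log f/y$ is $O(|z|^{-2})$ and has integrable singularities,
so its integral over $\mathbb R$ vanishes. The imaginary part of this
equality is (\ref{mom}) for $\tilde m$. So (i) and (ii) imply
(\ref{mom}).

Conversely, assume (\ref{mom}) and put $p=W\cosh F$, $q=W\sinh F/y$.
Since $m$ is integer-valued, lemma \ref{F} shows that both functions are
real and locally bounded on the real axis. By reflection they are entire,
and by lemma \ref{F}(d) they are polynomials, with $p$ monic of degree
$M$ and $\deg q\le M-d$. We have $q\ne0$, because $F$ is not constant.
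The relations $p\pm qy=We^{\pm F}$ and lemma \ref{F}(b) give
(\ref{interp}). Finally, $\log f=F$, so $\tilde m=m$. \hfill$\Box$

\medskip

For a single ellipsoid $Q_0$, the $c_l$ are Taylor coefficients of
$\sqrt\PP$, and (i) is the condition of \cite{DR98}. In general, (i) is a
relation on the Jacobian, and (ii) restores the information whose loss
was seen in example \ref{ex}.

Call a motion {\it separated} if each $\lambda_s$ repeats a fixed cycle
of turning values, and let $w_s(x)$ be the number of upward passages of
$\lambda_s$ through $x$ in one cycle. The motion in a box is separated,
with $w_s$ the indicator function of $B_s\cap I_s$. The billiard ordered
games of \cite{DR04} are separated as well.

\begin{corollary}\label{sep}
In a separated motion, the coordinates complete $n_1,\dots,n_d>0$ cycles
simultaneously if and only if $m=\sum n_sw_s$ satisfies
{\rm(\ref{mom})}, or equivalently {\rm(i)} and {\rm(ii)}. The trajectory
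is then closed after $2n_1,\dots,2n_d$ cycles.
\end{corollary}

\noindent{\it Proof.} Necessity follows from (\ref{jacobi}). For
sufficiency we argue as in \cite{AG}. Stop the motion when $\lambda_1$
has completed $n_1$ cycles. Let $\mu_s$ be the measure
$|d\lambda_s|/y(\lambda_s)$ accumulated on $\bar I_s$, minus that of
$n_s$ complete cycles. Each $\mu_s$ has constant sign and $\mu_1=0$, so
all of them vanish by lemma \ref{signs}. After twice this time, every
coordinate hyperplane has been crossed an even number of times.
\hfill$\Box$

\medskip

The smallest such $n_1,\dots,n_d$ are the {\it winding numbers} of the
trajectory.

\section{Caustics with given winding data}

We now fix the numbers of reflections and turning points, and regard
(\ref{mom}) as a system of $d-1$ equations for the caustics.

\begin{definition}
A {\rm weight} is a nonnegative step function $w$ with compact support,
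whose jumps lie among the points $a_i$ and $\beta_j$. For an admissible
$\alpha$, let $m$ be equal to $w$ on the bands and to zero on the gaps.
We denote by $S(w)$ the set of those $\alpha$ for which $m$ is not zero
almost everywhere and satisfies {\rm(\ref{mom})}.
\end{definition}

The caustics of a closed trajectory belong to $S(w)$ for every weight
which agrees with its multiplicity on the bands. In a box we can take
$w=\sum n_s\mathbf 1_{B_s}$.

Put $h_i=\ell(1/(x-\alpha_i))$ and $\partial_i=\partial/\partial\alpha_i$.
We need the following variational formulae of Rauch type.

\begin{lemma}\label{var}
Let $w$ be fixed and suppose that $\alpha_i$ is not a wall. Then
$$
\partial_i\ell(g)=\frac12\,\ell\Bigl(\frac g{x-\alpha_i}\Bigr),\qquad
\partial_iF(z)=\frac{h_i\,y(z)}{2(\alpha_i-z)}.
$$
At a point of $S(w)$ we have $\partial_i\ell(g)=\frac12h_i\,g(\alpha_i)$
for $\deg g\le d-2$.
\end{lemma}

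\noindent{\it Proof.} The circle around $\alpha_i$ in the definition of
$\ell$ can be kept fixed, so we may differentiate under the integral
sign. This gives the first formula. The second one follows from
$\partial_iy=y/(2(\alpha_i-z))$ and the partial fraction decomposition of
$1/((x-z)(x-\alpha_i))$. For the last one, apply (\ref{mom}) to
$(g(x)-g(\alpha_i))/(x-\alpha_i)$. \hfill$\Box$

\medskip

We shall also use some facts about o-minimal structures. The volume of
the fibres of a globally subanalytic family is, where finite, a
polynomial in globally subanalytic functions and their logarithms
\cite{CLR}. Hence absolutely convergent integrals of semialgebraic
functions, as functions of the parameters, are definable in the structure
$\mathbb R_{\rm an,exp}$, which is o-minimal \cite{DM}. In an o-minimal
structure, every definable set is a finite union of $C^1$ cells.
Dimension is not increased by closures or by definable maps, and the
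finite members of a definable family have bounded cardinality
\cite{Dries}.

\begin{theorem}\label{finite}
There is a constant $C(d,k)$ such that $S(w)$ has at most $C(d,k)$
elements, for every confocal family, every $k$ walls and every weight
$w$.
\end{theorem}

\noindent{\it Proof.} The sets $S(w)$ form a definable family, whose
parameters are the $a_i$, the $\beta_j$ and the values of $w$. So it
suffices to show that $S(w)$ contains no nonconstant $C^1$ arc
$\alpha(t)$. Passing to a subarc, we may assume that each $\alpha_i(t)$
is either constant or avoids the walls. By lemma \ref{var},
$$
\sum_i\dot\alpha_i\,h_i\,g(\alpha_i)=0\qquad\text{for }\deg g\le d-2.
$$
Since the $\alpha_i$ are $d-1$ distinct numbers, $\dot\alpha_ih_i=0$ for
every $i$. By the same lemma, $F$ does not depend on $t$.

Take two different points of the arc. Some interval lies in a band for
one of them and in a gap for the other. On this interval $\re F=0$ and
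$\im F$ is piecewise constant, so $F$ is constant. As $F$ vanishes at
infinity, we get $m=0$, a contradiction. \hfill$\Box$

\begin{corollary}\label{upper}
In any confocal domain, the closed trajectories with at most $N$
reflections have $O(N^{k+d-1})$ different sets of caustics. In a box,
they have $O(N^d)$.
\end{corollary}

\noindent{\it Proof.} In theorem \ref{cayley} we have $M\le N$ and
$\sum_s|\Ind_{E_s}q/p|\le\deg p=M$. Hence $0\le m\le2N$. Extend $m$ from
each $I_s$ to $(a_{s-1},a_s)$ without new jumps. The resulting weight is
determined by $\nu_1,\dots,\nu_k$ and its $d-1$ values just to the right
of $a_1,\dots,a_{d-1}$. In a box, use instead the weight
$\sum n_s\mathbf 1_{B_s}$, where $n_s\le2N$. \hfill$\Box$

\medskip

Write $F=u+iv$, and extend $u$ to the plane by $u(\bar z)=u(z)$. By lemma
\ref{F}, it is harmonic away from the gaps and the walls. Let
$\varepsilon_i\in\{-1,0,1\}$ be the sign of $h_iy$ on the band adjacent
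to $\alpha_i$.

\begin{lemma}\label{pos}
{\rm(a)} If $u$ has a constant nonzero sign in $\mathbb H$ near
$\alpha_i$, then $\varepsilon_i$ is this sign.

{\rm(b)} Let $w$ be nondecreasing on each $(a_{s-1},a_s)$, and
$\alpha\in S(w)$. Then $u>0$ off the gaps, $v$ is strictly decreasing on
each gap, and all $h_i$ are nonzero.
\end{lemma}

\noindent{\it Proof.} (a) By lemma \ref{F}(c), $u=\re(yK)$ with
$K(\alpha_i)=h_i$. If $K$ had a zero of order $r\ge1$ at $\alpha_i$, the
argument of $yK$ would vary by nearly $(r+\frac12)\pi$ on a small
half-circle, and $u$ would change sign. So $h_i\ne0$, and $u\sim h_iy$
along the band.

(b) The function $u$ vanishes on the gaps and at infinity. All jumps of
$m$ inside the bands are positive, so $u\to+\infty$ at each of them.
Since $F$ is not constant, the minimum principle gives $u>0$ off the
gaps. The Cauchy--Riemann equations give $v'\le0$ on the gaps, where $v$
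is analytic and not constant. The last claim follows from (a).
\hfill$\Box$

\begin{theorem}\label{unique}
If $w$ is nondecreasing on each interval $(a_{s-1},a_s)$, then $S(w)$
contains at most one point of each type.
\end{theorem}

This applies, in any confocal domain, to the weights constructed in the
proof of corollary \ref{upper} for trajectories with all $\nu_j\ge0$. For
one ellipsoid it is the uniqueness theorem of \cite{DR19}.

\medskip

\noindent{\it Proof.} Let $\alpha\ne\tilde\alpha$ be points of $S(w)$ of
the same type, and mark the objects related to $\tilde\alpha$ by a tilde.
Consider
$$
H(z)=\frac{(F(z)-\tilde F(z))^2}{A(z)},\qquad z\in\mathbb H.
$$
Since the types agree, $F(a_j)=\tilde F(a_j)$, and $H$ is bounded near
$a_j$ by lemma \ref{F}(c). Its other singularities are at worst squares
of logarithms, and $H=O(|z|^{-d-1})$ at infinity. By Cauchy's theorem,
\begin{equation}\label{orth}
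\int_{\mathbb R}g\,\im H\,dx=0\qquad
\text{for real polynomials $g$ with }\deg g\le d-2.
\end{equation}

The difference $F-\tilde F$ is real on the common part of the bands, and
imaginary on the common part of the gaps. Thus $\im H$ is supported on
the components of the sets $\tilde I_s\setminus I_s$ and
$I_s\setminus\tilde I_s$. For each $s$, the number of these components is
at most the number of ends of $I_s$ which are caustic parameters.
Altogether there are at most $d-1$ of them, and at least one.

Let $J$ be such a component, say of $\tilde I_s\setminus I_s$. On $J$,
$$
\im H=\frac{2\tilde u\,(\pi w-v)}{A},
$$
where $\tilde u>0$ by lemma \ref{pos}, and $A$ has constant sign. Either
$J\subset[\alpha_s,a_s)$ or $J\subset(a_{s-1},\alpha_{s-1}]$. At interior
points $x$ of $J$, lemmas \ref{F}(c) and \ref{pos}(b) give, respectively,
$$
v(x)<\pi w(\alpha_s-0)\le\pi w(x)\qquad\text{or}\qquad
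v(x)>\pi w(\alpha_{s-1}+0)\ge\pi w(x).
$$
So $\im H$ has a constant nonzero sign on each component. It therefore
changes sign at most $d-2$ times, which contradicts (\ref{orth}).
\hfill$\Box$

\section{The frequency map: existence and uniqueness of periodic
caustics}

Let $w_1,\dots,w_d$ be weights, with $w_s$ supported in $[a_{s-1},a_s]$,
and let $\ell_s$ be the corresponding functionals. For a box we take
$w_s=\mathbf 1_{B_s}$. Let $U$ be the open set of admissible $\alpha$
such that no $w_s$ vanishes almost everywhere on $I_s$.

For $\alpha\in U$, lemma \ref{signs} shows that the entries of any
nonzero vector in the kernel of the $(d-1)\times d$ matrix
$(\ell_s(x^j))$, $0\le j\le d-2$, are nonzero and of the same sign. So
the kernel is spanned by a unique positive vector $n=(n_1,\dots,n_d)$
with $\sum n_s=1$. The map $\Phi:\alpha\mapsto n$ is the {\it frequency
map}. By corollary \ref{sep}, a separated motion is periodic exactly when
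$\Phi(\alpha)$ is rational.

In this section, $\ell$, $F$, $h_i$ and $\varepsilon_i$ refer to the
weight $\sum n_s(\alpha)w_s$. Let $U^*$ be the subset of $U$ on which no
$\alpha_i$ is a wall and no $h_i$ vanishes.

\begin{proposition}\label{freq}
The map $\Phi$ is continuous and definable, and its fibres have at most
$C(d,k)$ points. Where no $\alpha_i$ is a wall, it is analytic and
$$
\det D\Phi=\kappa\,h_1\cdots h_{d-1},
$$
with $\kappa$ continuous and nowhere zero on $U$. The set $U^*$ is open
and dense in $U$.
\end{proposition}

\noindent{\it Proof.} The regularity of $\Phi$ follows from that of the
integrals $\ell_s(x^j)$, and the bound on its fibres from theorem
\ref{finite}. If $\alpha_i$ is not a wall, lemma \ref{var} gives
\begin{equation}\label{dphi}
\sum_{s=1}^d\partial_in_s\,\ell_s(g)=-\frac12h_i\,g(\alpha_i),
\qquad\deg g\le d-2.
\end{equation}
The matrix $(\ell_s(x^j))$ is invertible on the space of vectors with
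zero sum, and the Vandermonde matrix $(\alpha_i^j)$ is invertible. This
proves the formula, and also shows that $\partial_i\Phi=0$ when $h_i=0$.
If $D\Phi$ were degenerate on an open set, the constant rank theorem
would give an infinite fibre. \hfill$\Box$

\begin{theorem}\label{dense}
In every box, periodic trajectories are dense in the phase space. The
number of sets of caustics of closed trajectories with at most $N$
reflections lies between two positive multiples of $N^d$, for large $N$.

In every confocal domain, the same lower bound holds, and periodic
trajectories are dense in a nonempty open subset of the phase space.
\end{theorem}

\noindent{\it Proof.} Consider a box. By proposition \ref{freq}, the
points with rational $\Phi(\alpha)$ are dense in $U$. The squares of the
components of the unit velocity along the coordinate lines are
$R(\lambda_s)/\Pi_s$. Hence, at a generic phase point, any small change
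of $\alpha$ is produced by a small change of the velocity. This proves
density. The image of $\Phi$ contains an open set, and the number of
primitive integer vectors with $\sum n_s\le N/4$ in the cone over it is
at least a positive multiple of $N^d$. By corollary \ref{sep}, each of
them gives closed trajectories with at most $N$ reflections. The upper
bound is in corollary \ref{upper}.

Now let $\Omega$ be any confocal domain. The points $a_i$, $\beta_j$ cut
the real axis into intervals. The walls and the coordinate hyperplanes
cut $\mathbb R^d$ into cells, each given in its orthant by a product
$J_1\times\dots\times J_d$ of such intervals. The domain is the interior
of a union of closed cells. Two cells adjacent along a coordinate
hyperplane are either both in $\Omega$ or both outside it.

Choose a cell in $\Omega$ with $(J_1,\dots,J_{d-1})$ lexicographically
smallest. Consider trajectories starting in it, with $\alpha_s\in J_s$
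for all $s<d$. Since $\lambda_s\le\alpha_s$, induction on $s$ shows that
$\lambda_s$ oscillates between the left end of $J_s$ and $\alpha_s$. The
value of $\lambda_d$, together with the signs of $x_{d-1}$ and $x_d$,
defines a point of a circle. The accessible part of this circle does not
depend on $\alpha$, and does not change when the other coordinate
hyperplanes are crossed. So this point either rotates or oscillates on a
fixed arc. The motion is therefore separated, with weights
$\mathbf 1_{J_1},\dots,\mathbf 1_{J_{d-1}}$ and a fixed $w_d$, and the
preceding argument applies with different constants. \hfill$\Box$

\medskip

We can now determine the boxes to which the uniqueness theorem of
\cite{DR19} extends.

\begin{theorem}\label{class}
For a box in $\mathbb R^d$, the following statements are equivalent.
\begin{itemize}
\item[{\rm(a)}] The caustics of a periodic trajectory are determined by
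their type and by the winding numbers.
\item[{\rm(b)}] The frequency map is injective on each type.
\item[{\rm(c)}] The box has no upper walls, or $d=2$ and the box is
exceptional.
\end{itemize}
\end{theorem}

In particular, uniqueness fails between any two confocal ellipsoids, in
every dimension.

\medskip

\noindent{\it Proof.} Theorem \ref{unique} and proposition \ref{planar}
show that (c) implies (b), and (b) clearly implies (a). Assume (a), and
suppose that the box is not exceptional. The set $U$ consists of the
admissible $\alpha$ with $\beta_i'<\alpha_i<\beta_{i+1}''$. Its points of
any given type $\tau$ form a nonempty open convex set $U_\tau$.

\smallskip

{\it Step 1. Each $\varepsilon_i$ is constant on each $U_\tau\cap U^*$.}

Call an index $i$ singular at $\alpha$ if $\alpha_i$ is a wall or
$h_i=0$. The definable set on which two indices are singular has
codimension at least two. Otherwise, it would contain a piece $\Sigma$ of
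a $C^1$ hypersurface of one of the following two kinds. In the first,
$\Sigma$ lies in a hyperplane $\alpha_i=\beta$, and $h_j=0$ on it for
some $j\ne i$ with $\alpha_j$ not a wall. In the second, $\Sigma$ avoids
the walls, and $h_i=h_j=0$ on it with $i\ne j$. In both cases, by
(\ref{dphi}), the differential of $\Phi|_\Sigma$ has a kernel everywhere,
so $\Phi$ has an infinite fibre.

The complement in $U_\tau$ of the closure of that set is connected. If
$\varepsilon_i$ takes both signs on $U_\tau\cap U^*$, this complement
contains a point $\alpha^0$ near which both signs occur. The index $i$ is
singular at $\alpha^0$, so the other $h_j$ are continuous and nonzero
near it. Thus $\det D\Phi$ takes both signs in every neighbourhood of
$\alpha^0$.

Choose a small ball $B$ centred at $\alpha^0$ with
$\Phi(\alpha^0)\notin\Phi(\partial B)$. The degree of $\Phi|_B$ is
constant near $\Phi(\alpha^0)$. Suppose it is nonnegative, the other case
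being symmetric. The points of $U^*$ near $\alpha^0$ with negative
Jacobian have an open image, while $\Phi(B\setminus U^*)$ is nowhere
dense. Take a rational value in the former set and outside the latter. It
must also have a preimage in $B$ with positive Jacobian, contrary to (a).

From now on, we regard the $\varepsilon_i$ as functions of the type.

\smallskip

{\it Step 2. Consider a type with $\alpha_i\in(a_{s-1},a_s)$. If $B_s$
has a lower wall, then $\varepsilon_i=1$. If $B_s$ has an upper wall,
then $\varepsilon_i=-1$.}

Here $i=s-1$ or $i=s$. First, let $\beta_i''<\alpha_i<\beta_{i+1}'$, so
that $m$ vanishes near $\alpha_i$. For $R_i=R/(\alpha_i-x)$, condition
(\ref{mom}) gives
$$
h_iR_i(\alpha_i)=\ell\Bigl(\frac{R_i}{x-\alpha_i}\Bigr)
=-\ell\Bigl(\frac{R}{(x-\alpha_i)^2}\Bigr)<0.
$$
Hence $\sgn h_i=(-1)^i$, that is, $\varepsilon_i=\sgn(\alpha_i-a_i)$.
This settles the case of a lower wall with $i=s-1$, and of an upper wall
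with $i=s$.

For a lower wall and $i=s$, fix the other caustics, with
$\alpha_{s-1}<\beta_s'$ if $s>1$. Let $\delta=\alpha_s-\beta_s'\to+0$.
The $s$th column of $(\ell_r(x^j))$ tends to zero, and the other columns
have independent limits, so $n_s\to1$. Writing
$1/y=\varphi(x)/\sqrt{\alpha_s-x}$ on the band, we find
$$
\ell_s\Bigl(\frac1{x-\alpha_s}\Bigr)
=2\varphi(\alpha_s)\,\delta^{-1/2}+O(\delta^{1/2}).
$$
The other contributions to $h_s$ stay bounded, so $\varepsilon_s=1$. For
an upper wall and $i=s-1$, let $\delta=\beta_s''-\alpha_{s-1}\to+0$, with
$\alpha_s>\beta_s''$ if $s<d$. With
$1/y=\varphi(x)/\sqrt{x-\alpha_{s-1}}$, the leading term is now
$-2\varphi(\alpha_{s-1})\delta^{-1/2}$, so $\varepsilon_{s-1}=-1$.

\smallskip

{\it Step 3. If $\beta_i''=a_i=\beta_{i+1}'$, then changing the sign of
$\alpha_i-a_i$ in the type does not change
$\varepsilon_1,\dots,\varepsilon_{d-1}$.}

Delete $a_i$ and $\alpha_i$, and merge $B_i$ with $B_{i+1}$. This gives a
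box in dimension $d-1$, whose objects we mark by the superscript $0$. For
$d=2$ it is a single interval, with no caustics. We claim that the
$\alpha_j$, $j\ne i$, can be chosen in the open set allowed by the given
types, and off the walls, so that all $h_j^0$ are nonzero and
\begin{equation}\label{nonzero}
u^0(a_i)=y^0(a_i)\;\mathrm{p.v.}\,\ell^0\Bigl(\frac1{x-a_i}\Bigr)\ne0.
\end{equation}
For $d=2$ this follows from (\ref{pv}), since the box is not exceptional.

Let $d\ge3$. If the claim fails, then by proposition \ref{freq} the
principal value vanishes on an open set where $\Phi^0$ is nondegenerate.
There $\ell^0$, taken in the sense of principal values, vanishes on the
space
$$
V=\{\,g(x)/(x-a_i)\ :\ \deg g\le d-2\,\}.
$$
If $\psi\in V$, then $(\psi(x)-\psi(\alpha_j))/(x-\alpha_j)\in V$. So
differentiation gives, as in (\ref{dphi}),
$$
\sum_s\partial_jn_s^0\,\ell_s^0(\psi)=-\frac12h_j^0\,\psi(\alpha_j).
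$$
Take $\psi=R_i/(x-a_i)$, which vanishes at all $\alpha_j$, $j\ne i$. The
vector $(\ell_s^0(\psi))_s$ is then orthogonal to $n^0$ and to all
$\partial_jn^0$. These span $\mathbb R^{d-1}$, so the vector is zero. But
there is a band other than the merged one, and $\psi/y^0$ has constant
sign on it. This contradiction proves the claim.

Fix such $\alpha_j$, and let $\alpha_i\to a_i$ from either side. Then
$y\to(a_i-x)y^0$. The integrals $\ell_i(1)$ and $-\ell_{i+1}(1)$ diverge
logarithmically with ratio tending to one, while the other $\ell_s(1)$
stay bounded. So $\ell(1)=0$ gives $n_i-n_{i+1}\to0$. The equations
(\ref{mom}) with $g$ divisible by $a_i-x$ tend to the equations of the
smaller box. Hence the weight tends to a positive multiple $\gamma$ of
the weight of that box. Using $\ell(1)=0$ again,
$$
\ell\Bigl(\frac1{x-z}\Bigr)
=\frac1{a_i-z}\,\ell\Bigl(\frac{a_i-x}{x-z}\Bigr).
$$
For $z=\alpha_j$, this gives $h_j\to\gamma h_j^0/(a_i-\alpha_j)$. Thus
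$\varepsilon_j=\varepsilon_j^0$ for $j\ne i$, on both sides.

The same formula gives $F\to\gamma F^0$ uniformly on a small fixed
half-circle around $a_i$. This includes its real endpoints, near which
the densities are analytic and converge in a complex neighbourhood. By
(\ref{nonzero}), $u$ eventually has the sign of $u^0(a_i)$ on the whole
circle. Inside the circle, $u$ vanishes on $E_i$ and is harmonic
elsewhere. The maximum principle and lemma \ref{pos}(a) give
$\varepsilon_i=\sgn u^0(a_i)$, on both sides.

\smallskip

{\it Step 4. Let $1<t<d$ and $B_t=[a_{t-1},a_t]$. Then
$\varepsilon_{t-1}=\varepsilon_t$ for the types with
$\alpha_{t-1},\alpha_t\in B_t$.}

Fix the other caustics off the walls. Up to sign, $\ell_t(g)$ is half of
the integral of $g\,dx/y$ over a contour enclosing $\alpha_{t-1}$ and
$\alpha_t$. So it extends analytically to the diagonal
$\alpha_{t-1}=\alpha_t=\xi$. There $y=(\xi-x)y_1(x)$ with $y_1$
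independent of $\xi$, and $\ell_t(g)=\pm\pi i\,g(\xi)/y_1(\xi)$ for
polynomials $g$. Lemma \ref{signs} remains valid with this point mass.
Thus $n$, $h_{t-1}$ and $h_t$ extend analytically to the diagonal, where
$h_{t-1}=h_t$.

If $\varepsilon_{t-1}\ne\varepsilon_t$, then $h_{t-1}h_t\le0$ throughout
the type, so both functions vanish on the diagonal. By (\ref{dphi}), $n$
is then independent of $\xi$. The equation $\ell(1)=0$ becomes
$F_1(\xi)=\pm\pi i\,n_t$, where
$$
F_1(z)=y_1(z)\sum_{s\ne t}n_s\int_{B_s\cap I_s}\frac{dx}{y_1(x)(x-z)}.
$$
So the analytic function $F_1$ is constant. This is impossible, since its
imaginary part is zero near $-\infty$ and equals $\pi n_1$ on
$B_1\cap I_1$.

\smallskip

{\it Step 5. There are no upper walls.}

Otherwise, let $s$ be the smallest index for which $B_s$ has an upper
wall. Let $r\le s$ be the largest index for which $B_r$ has a lower wall;
it exists because $\beta_1'$ is a wall. The case $r=s$ is excluded by
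step 2. If $r<s$, step 3 applies to $i=r,\dots,s-1$, so the signs of
$\alpha_i-a_i$ for these $i$ do not affect any $\varepsilon_j$. Step 2
now gives $\varepsilon_r=1$ and $\varepsilon_{s-1}=-1$, while step 4
gives $\varepsilon_r=\dots=\varepsilon_{s-1}$. This contradiction proves
(c). \hfill$\Box$

\section{Periodic trajectories on an ellipsoid in $\mathbb R^d$}

Let $d\ge3$. Consider a particle moving along geodesics of
$\mathcal E=Q_0$, with reflections at $k\ge0$ confocal quadrics. Now
$\lambda_1=\alpha_1=0$, and the caustics are
$Q_{\alpha_2},\dots,Q_{\alpha_{d-1}}$. With $Y=-y/x$, Jacobi's equations
give
$$
\sum_{s=2}^d\frac{g(\lambda_s)\,|d\lambda_s|}{Y(\lambda_s)}=0,
\qquad\deg g\le d-3.
$$
We define $\ell$, $F$, $h_i$, $S(w)$ and $\Phi$ as before, with $Y$ in
place of $y$. The weights are now supported in $[a_1,a_d]$, and
(\ref{mom}) is required for $\deg g\le d-3$. For boxes this is the
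periodicity condition of \cite{DR04}, in the form given in \cite{AG}.

\begin{theorem}\label{onquadric}
Theorems \ref{finite} and \ref{unique} hold for billiards on
$\mathcal E$. In every box on $\mathcal E$, the frequency map has finite
fibres and periodic trajectories are dense. If the box has no upper
walls, the frequency map is injective on each type.
\end{theorem}

\noindent{\it Proof.} The numbers of moving coordinates, of caustics and
of equations are all reduced by one. So the proofs of lemmas \ref{signs}
and \ref{var} and of corollary \ref{sep} are unchanged. Lemma \ref{F}
holds except at $z=0$; for (d), note that $Y=O(|z|^{d-3/2})$ and the
Cauchy integral is $O(|z|^{1-d})$. The proofs of theorem \ref{finite}, of
proposition \ref{freq} and of density do not involve the point $z=0$.

Near this point, with a constant $c>0$,
$$
F(z)=c\,\ell(1/x)\,(-z)^{-1/2}+O(|z|^{1/2}).
$$
For $R_1=\prod_{i\ge2}(\alpha_i-x)$ we have $R_1/Y=R/y>0$ on the bands.
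Therefore $R_1(0)\,\ell(1/x)=\ell(R_1/x)>0$ on $S(w)$. It follows that
$\liminf u\ge0$ at the origin, and lemma \ref{pos} remains true.

In the proof of theorem \ref{unique}, take $H=z(F-\tilde F)^2/A$. This
function is bounded at the origin and is $O(|z|^{-d})$ at infinity, so
(\ref{orth}) holds. Its imaginary part is supported on at most $d-2$
intervals, with constant sign on each, which gives the same
contradiction. \hfill$\Box$

\begin{corollary}
For the geodesic flow on an ellipsoid with distinct axes in
$\mathbb R^d$, the map $\Phi$ is an analytic diffeomorphism of each of
the $2^{d-2}$ types of caustics onto its image. In particular, the
caustics of a closed geodesic are determined by their type and by the
winding numbers.
\end{corollary}

\noindent{\it Proof.} There are no walls, so $\Phi$ is analytic, and it
is injective on each type. All $h_i$ are nonzero by lemma \ref{pos}(b),
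so it is nondegenerate. \hfill$\Box$

\medskip

Nondegeneracy of the frequencies of this flow almost everywhere, in the
sense of Kolmogorov, is due to Kn\"orrer \cite{Knorrer}.

\section{Conclusion}

For distinct nondegenerate caustics, the Cayley-type condition of theorem
\ref{cayley} and the finiteness of its solutions require no hypothesis on
the shape of the confocal domain. For boxes, theorems \ref{dense} and
\ref{class} settle density, the order of growth and uniqueness. Two
questions are left open. The proof of theorem \ref{finite} gives no
explicit value of $C(d,k)$. For domains with reflex edges, we have proved
density of periodic trajectories only in an open part of the phase space,
and the bounds $N^d$ and $N^{k+d-1}$ for the number of their sets of
caustics do not match.

\begin{thebibliography}{99}

\bibitem{DR04} V. Dragovi\'c and M. Radnovi\'c, Cayley-type conditions
for billiards within $k$ quadrics in $\mathbb R^d$, {\it J. Phys. A} {\bf
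37} (2004); arXiv:math-ph/0503053.

\bibitem{Cayley} A. Cayley, Developments on the porism of the
in-and-circumscribed polygon, {\it Philos. Mag.} {\bf 7} (1854).

\bibitem{DR98} V. Dragovi\'c and M. Radnovi\'c, On periodical
trajectories of the billiard systems within an ellipsoid in $\mathbb R^d$
and generalized Cayley's condition, {\it J. Math. Phys.} {\bf 39} (1998).

\bibitem{RR} R. Ram\'irez-Ros, On Cayley conditions for billiards inside
ellipsoids, {\it Nonlinearity} {\bf 27} (2014); arXiv:1211.6557.

\bibitem{CRR} P. S. Casas and R. Ram\'irez-Ros, The frequency map for
billiards inside ellipsoids, {\it SIAM J. Appl. Dyn. Syst.} {\bf 10}
(2011); arXiv:1004.5499.

\bibitem{PT} G. Popov and P. Topalov, On the integral geometry of
Liouville billiard tables, {\it Comm. Math. Phys.} {\bf 303} (2011);
arXiv:0906.0451.

\bibitem{DR19} V. Dragovi\'c and M. Radnovi\'c, Periodic ellipsoidal
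billiard trajectories and extremal polynomials, {\it Comm. Math. Phys.}
{\bf 372} (2019); arXiv:1804.02515.

\bibitem{DR06} V. Dragovi\'c and M. Radnovi\'c, Geometry of integrable
billiards and pencils of quadrics, {\it J. Math. Pures Appl.} {\bf 85}
(2006); arXiv:math-ph/0512049.

\bibitem{DR14} V. Dragovi\'c and M. Radnovi\'c, Pseudo-integrable
billiards and arithmetic dynamics, {\it J. Mod. Dyn.} {\bf 8} (2014);
arXiv:1206.0163.

\bibitem{BF} G. V. Belozerov and A. T. Fomenko, Rotation functions of
integrable billiards as orbital invariants, {\it Dokl. RAN. Math. Inf.
Proc. Upr.} {\bf 515} (2024).

\bibitem{AG} S. Abenda and P. G. Grinevich, Periodic billiard orbits on
$n$-dimensional ellipsoids with impacts on confocal quadrics and
isoperiodic deformations, {\it J. Geom. Phys.} {\bf 60} (2010);
arXiv:0903.1980.

\bibitem{Audin} M. Audin, Courbes alg\'ebriques et syst\`emes
int\'egrables: g\'eod\'esiques des quadriques, {\it Exposition. Math.}
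{\bf 12} (1994).

\bibitem{Jacobi} C. G. J. Jacobi, {\it Vorlesungen \"uber Dynamik},
Reimer, Berlin, 1884.

\bibitem{MO} V. A. Marchenko and I. V. Ostrovskii, A characterization of
the spectrum of Hill's operator, {\it Math. USSR-Sb.} {\bf 26} (1975).

\bibitem{CLR} G. Comte, J.-M. Lion and J.-P. Rolin, Nature log-analytique
du volume des sous-analytiques, {\it Illinois J. Math.} {\bf 44} (2000).

\bibitem{DM} L. van den Dries and C. Miller, On the real exponential
field with restricted analytic functions, {\it Israel J. Math.} {\bf 85}
(1994).

\bibitem{Dries} L. van den Dries, {\it Tame Topology and O-minimal
Structures}, Cambridge University Press, 1998.

\bibitem{Knorrer} H. Kn\"orrer, Singular fibres of the momentum mapping
for integrable Hamiltonian systems, {\it J. Reine Angew. Math.} {\bf 355}
(1985).

\end{thebibliography}

\end{document}
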